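\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Theor}{Theorem}[section]
\newtheorem{Corol}{Corollary}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Pb}{\mathrm{P}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vect}{\operatorname{vec}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\n}{^{(n)}}
\newcommand{\Ab}{\mathbf{A}}
\newcommand{\Bb}{\mathbf{B}}
\newcommand{\Gb}{\mathbf{G}}
\newcommand{\Ib}{\mathbf{I}}
\newcommand{\Nb}{\mathbf{N}}
\newcommand{\Sb}{\mathbf{S}}
\newcommand{\Ub}{\mathbf{U}}
\newcommand{\Vb}{\mathbf{V}}
\newcommand{\Wb}{\mathbf{W}}
\newcommand{\Xb}{\mathbf{X}}
\newcommand{\Zb}{\mathbf{Z}}
\newcommand{\xb}{\mathbf{x}}
\newcommand{\thetab}{\boldsymbol{\theta}}
\newcommand{\taub}{\boldsymbol{\tau}}
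\newcommand{\tod}{\stackrel{\mathcal{D}}{\to}}

\title{A short proof of the limit theorem for axial tests of uniformity on spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Axial tests of uniformity on the sphere are commonly based on the eigenvalues of the sample covariance matrix. Cutting, Paindaveine and Verdebout found the joint limit law of the two extreme eigenvalues, under uniformity and under local rotationally symmetric alternatives. Their proof goes through local asymptotic normality, Le Cam's third lemma and a study of characteristic polynomials. We prove the same theorem by expanding one characteristic function. The argument is self-contained, needs one derivative of the angular function instead of two, and also covers multi-spiked alternatives. We then derive their explicit null distributions from one elementary integral, and recover their contiguity, local asymptotic normality and Bingham power results in a few lines each.
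\end{abstract}

\noindent\emph{MSC:} Primary 62H11, 62F05; secondary 62E20.

\noindent\emph{Keywords:} Axial data, Directional statistics, Extreme eigenvalues, Local alternatives, Tests of uniformity.

\section{Introduction}

An axial observation is a point of the unit sphere $\mathcal{S}^{p-1}\subset\R^p$ whose sign carries no information; see \cite{MJ} for background and applications. For such data, departures from uniformity leave the mean at zero, and one looks for them in the second moments. The test of \cite{Bin} rejects uniformity when the eigenvalues of the sample covariance matrix are too dispersed. The tests of \cite{AS} use only the largest or the smallest eigenvalue. Their limiting null distributions were obtained for $p=3$ in that paper, and were studied in general dimension by \cite{KT}.

The local powers of these tests are due to \cite{CPV}, hereafter CPV. Theorem numbers and descriptions of proofs below refer to the October 2019 arXiv version of that work. Its main result, Theorem~5.1, states that the two extreme eigenvalues, suitably normalized, converge jointly to those of a traceless Gaussian matrix plus a deterministic spike. The proof has five stages: a second-order expansion of integrals by means of an approximate $\delta$-sequence; a Lindeberg argument for the log-likelihood ratio; an $L^2$ computation that identifies the central sequence; Le Cam's third lemma; and an analysis of characteristic polynomials, carried out once for each sign of the concentration parameter.

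Two later works are close to this result. \cite{GPV} obtain the local powers of Sobolev tests, including the Bingham test, by expanding the non-null moments of spherical harmonics. This requires explicit harmonic bases and Gegenbauer polynomials. \citet[Theorem~3.1]{BE} consider densities exactly equal to $1+h/\sqrt{n}$, with $h$ fixed and bounded. Using likelihood ratios and limit theorems in a Banach space, they find the limit of a projection process. Its quadratic case yields, by continuous mapping, the limit of the two-sided eigenvalue statistic under those densities.

Here we prove the theorem of CPV without any of its five original stages, and without spherical harmonics or function spaces. Two observations suffice. First, the density of the alternative is $1+h_n/\sqrt{n}$, where $h_n$ has mean \emph{exactly} zero and converges uniformly to a quadratic form. The limit of the covariance matrix can then be read off its characteristic function, computed directly under the alternative. Second, if this matrix is centered at its \emph{null} expectation, a multiple of the identity, then the normalized eigenvalues are exactly the eigenvalues of the normalized matrix. The only limit theorems used are L\'evy's continuity theorem and the continuous mapping theorem.

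These devices are classical, and our contribution is the shorter route that they provide. The expansion is the one in the textbook proof of the central limit theorem. The use of unit total mass in place of a second derivative comes from Le Cam's theory of differentiability in quadratic mean \citep[Section~7.2]{vdV}. Working directly under the alternative is also the strategy of \cite{GPV}, and the final continuity step has its counterpart in \cite{BE}.

The paper is organized as follows. Section~\ref{sec:model} describes the alternatives and states the limit of the covariance matrix. Section~\ref{sec:eigen} states the theorem of CPV and its explicit forms for $p=2,3$. Section~\ref{sec:LAN} recovers their other theorems, and Section~\ref{sec:final} gives final comments. The whole proof of the main theorem is Appendix~\ref{app:main}. The remaining proofs are in Appendix~\ref{app:rest}.

\section{Axial alternatives to uniformity}
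\label{sec:model}

Throughout, $p\geq2$ is fixed, $\Ub$ is uniform on $\mathcal{S}^{p-1}$, and densities on the sphere are taken with respect to the law of $\Ub$. For a symmetric $p\times p$ matrix $\Ab$, let $\lambda_1(\Ab)\geq\dots\geq\lambda_p(\Ab)$ be its eigenvalues. We write
\[
\|\Ab\|^2:=\tr[\Ab^2],\qquad
\Ab^\circ:=\Ab-\frac{\tr\Ab}{p}\,\Ib_p,\qquad
\gamma:=\frac{2p}{p+2}.
\]

Let $f:\R\to[0,\infty)$ be a Borel function such that
\begin{equation}\label{f}
f(t)=1+t+o(t)\qquad\text{as }t\to0.
\end{equation}
CPV assume that $f$ is increasing and twice differentiable at $0$, with $f(0)=f'(0)=1$, which implies \eqref{f}. Given a bounded sequence $(\Bb_n)$ of symmetric matrices, we denote by $\Pb\n_{\Bb_n,f}$ the hypothesis that $\Xb_{n1},\dots,\Xb_{nn}$ are independent with common density
\begin{equation}\label{g}
g_n(\xb):=\frac{f(p\,\xb'\Bb_n\xb/\sqrt{n})}{\E[f(p\,\Ub'\Bb_n\Ub/\sqrt{n})]}.
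\end{equation}
By \eqref{f}, this is well defined and positive for large $n$, and only such $n$ will be considered. The choice $\Bb_n=\mathbf{0}$ gives the null hypothesis of uniformity, $\Pb_0\n$. For $\thetab\in\mathcal{S}^{p-1}$, the choice $\Bb_n=\tau_n\thetab\thetab'$ gives the alternatives $\Pb\n_{\thetab,\kappa_n,f}$ of CPV, whose density is proportional to $f(\kappa_n(\xb'\thetab)^2)$ with $\kappa_n=\tau_np/\sqrt{n}$.

All the tests that we consider are based on
\[
\Sb_n:=\frac1n\sum_{k=1}^n\Xb_{nk}\Xb_{nk}',
\qquad\text{or equivalently on}\qquad
\Zb_n:=\sqrt{n}\,(p\,\Sb_n-\Ib_p).
\]
To describe the limit, let $\Zb$ be a $p\times p$ random matrix with
\[
\vect\Zb\sim\mathcal{N}(\mathbf{0},\Vb_p),\qquad
\Vb_p:=\frac{p}{p+2}(\Ib_{p^2}+\mathbf{K}_p)-\frac{2}{p+2}\mathbf{J}_p.
\]
Here $\vect$ stacks the columns of a matrix, $\mathbf{K}_p\vect\mathbf{M}=\vect\mathbf{M}'$ for every $\mathbf{M}$, and $\mathbf{J}_p:=(\vect\Ib_p)(\vect\Ib_p)'$. The matrix $\Vb_p/\gamma$ maps $\vect\mathbf{M}$ to $\vect((\mathbf{M}+\mathbf{M}')^\circ/2)$, so it is the orthogonal projection onto the traceless symmetric matrices. Hence $\Zb/\sqrt{\gamma}$ is a standard Gaussian vector in that Euclidean space, whose dimension is $d_p:=p(p+1)/2-1$. In particular, for symmetric $\Ab$,
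\begin{equation}\label{Z}
\tr[\Ab\Zb]\sim\mathcal{N}(0,\gamma\|\Ab^\circ\|^2).
\end{equation}

\begin{Theor}\label{th:matrix}
Let $f$ satisfy \eqref{f} and let $\Bb_n\to\Bb$. Then $\Zb_n\tod\Zb+\gamma\Bb^\circ$ under $\Pb\n_{\Bb_n,f}$.
\end{Theor}

\section{Single-spiked tests}
\label{sec:eigen}

Write $\hat\lambda_{nj}:=\lambda_j(\Sb_n)$. The tests against bipolar alternatives ($\kappa_n>0$), against girdle alternatives ($\kappa_n<0$), and against both, reject for large values of, respectively,
\[
T_+\n:=\sqrt{n}(p\hat\lambda_{n1}-1),\qquad
T_-\n:=-\sqrt{n}(p\hat\lambda_{np}-1),\qquad
T_\pm\n:=\max(T_+\n,T_-\n).
\]
Their asymptotic behavior is given by the following result. It is Theorem~5.1 of CPV, with a weaker assumption on $f$ and with all eigenvalues included.

\begin{Theor}\label{th:main}
Fix $p\geq2$, $\thetab\in\mathcal{S}^{p-1}$ and $f$ satisfying \eqref{f}.

\emph{(i)} Under $\Pb_0\n$,
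\[
\big(\sqrt{n}(p\hat\lambda_{nj}-1)\big)_{j=1}^p\tod\big(\lambda_j(\Zb)\big)_{j=1}^p.
\]

\emph{(ii)} Under $\Pb\n_{\thetab,\kappa_n,f}$, where $\kappa_n=\tau_np/\sqrt{n}$ and $\tau_n\to\tau\in\R$,
\[
\big(\sqrt{n}(p\hat\lambda_{nj}-1)\big)_{j=1}^p\tod
\Big(\lambda_j\Big(\Zb+\frac{2\tau}{p+2}\Wb_\tau\Big)\Big)_{j=1}^p,
\]
where $\Wb_\tau:=\mathrm{diag}(p-1,-1,\dots,-1)$ if $\tau\geq0$ and $\Wb_\tau:=\mathrm{diag}(-1,\dots,-1,p-1)$ if $\tau<0$.
\end{Theor}

The statement of CPV is obtained by keeping the coordinates $j=1$ and $j=p$. On the circle and on the ordinary sphere, the null limits have closed forms. The next result is Corollary~5.1 of CPV; formula \eqref{cdfa} goes back to \cite{AS}. We write $\Phi$ for the standard normal distribution function.

\begin{Corol}\label{cor}
Under $\Pb_0\n$, the limit laws of $T_+\n$, $T_-\n$ and $T_\pm\n$ are carried by $(0,\infty)$, and their distribution functions at $\ell>0$ are as follows.

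\emph{(i)} For $p=2$, all three are $1-e^{-\ell^2}$.

\emph{(ii)} For $p=3$, with $s:=\sqrt5\,\ell/2$, those of $T_+\n$ and $T_-\n$ are
\begin{equation}\label{cdfa}
\Phi(2s)+\Phi(s)+3\Phi''(s)-1,
\end{equation}
and that of $T_\pm\n$ is
\begin{equation}\label{cdfb}
2\Phi(s)+6\Phi''(s)-2\sqrt3\,\Phi''(2s/\sqrt3)-1.
\end{equation}
\end{Corol}

Since $\tr\Zb=0$, the eigenvalues of $\Zb$ have no density on $\R^p$. CPV handle this by perturbing $\Vb_p$, integrating the perturbed density, and letting the perturbation vanish. We use instead the standard splitting of a Gaussian symmetric matrix into its trace and its traceless part, which are independent. No limit is then needed, and \eqref{cdfa} and \eqref{cdfb} come from the same integral with two different endpoints.

\section{Contiguity, local asymptotic normality and the Bingham test}
\label{sec:LAN}

The results of this section play no role in the proof of Theorem~\ref{th:main}. We include them because the same expansion of the density also gives the other four theorems of CPV. Recall that the Bingham statistic is
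\[
Q\n:=\frac{np(p+2)}{2}\Big(\tr[\Sb_n^2]-\frac1p\Big).
\]

\begin{Theor}\label{th:LAN}
Let $f$ satisfy \eqref{f} and let $(\Bb_n)$ be a bounded sequence of symmetric matrices.

\emph{(i)} $\Pb\n_{\Bb_n,f}$ and $\Pb_0\n$ are mutually contiguous.

\emph{(ii)} Under $\Pb_0\n$, we have $\Zb_n\tod\Zb$ and
\begin{equation}\label{LAN}
\log\frac{d\Pb\n_{\Bb_n,f}}{d\Pb_0\n}=\tr[\Bb_n\Zb_n]-\frac{\gamma}{2}\|\Bb_n^\circ\|^2+o_{\Pb}(1).
\end{equation}

\emph{(iii)} If $\Bb_n\to\Bb$, then $Q\n\tod\chi^2_{d_p}(\gamma\|\Bb^\circ\|^2)$ under $\Pb\n_{\Bb_n,f}$, where the argument of $\chi^2_{d_p}$ is the non-centrality parameter.
\end{Theor}

For $\Bb_n=\tau_n\thetab\thetab'$, we have
\[
\tr[\Bb_n\Zb_n]=\tau_n\sqrt{n}(p\,\thetab'\Sb_n\thetab-1)
\qquad\text{and}\qquad
\gamma\|\Bb_n^\circ\|^2=\frac{2(p-1)}{p+2}\,\tau_n^2,
\]
so parts (i), (ii) and (iii) give Theorems~2.1, 3.1 and~4.2 of CPV, respectively. Their Theorem~4.1 is part (ii) with $\Bb_n=\taub_n\taub_n'$, for a bounded sequence $(\taub_n)$ in $\R^p$, because $\gamma\|\Bb_n^\circ\|^2=(\vect\Bb_n)'\Vb_p\vect\Bb_n$.

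\section{Final comments}
\label{sec:final}

Theorem~\ref{th:matrix} shows that a local alternative of the form \eqref{g} adds a constant matrix to the null limit of $\Zb_n$. The non-null limit of any continuous function of $\Zb_n$ follows at once, whatever the rank and signature of $\Bb$. The argument does rely on $p$ being fixed, since it uses uniform bounds on quadratic forms. It says nothing about the high-dimensional questions raised at the end of CPV.

\appendix

\section{Proofs of Theorems~\ref{th:matrix} and~\ref{th:main}}
\label{app:main}

For symmetric $\Ab$ and $\xb\in\mathcal{S}^{p-1}$, put $q_\Ab(\xb):=p\,\xb'\Ab\xb-\tr\Ab=p\,\xb'\Ab^\circ\xb$, so that
\begin{equation}\label{sum}
\tr[\Ab\Zb_n]=\frac{1}{\sqrt{n}}\sum_{k=1}^nq_\Ab(\Xb_{nk}).
\end{equation}
For a function $u$ on the sphere, $\E[u]$ stands for $\E[u(\Ub)]$.

\begin{Lem}\label{lem}
\emph{(i)} For symmetric $\Ab$ and $\Bb$, we have $\E[q_\Ab]=0$ and $\E[q_\Ab q_\Bb]=\gamma\tr[\Ab^\circ\Bb^\circ]$.

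\emph{(ii)} The density \eqref{g} is $g_n=1+h_n/\sqrt{n}$, where $\E[h_n]=0$ and $h_n-q_{\Bb_n}\to0$ uniformly on the sphere.
\end{Lem}

\begin{proof}
(i) Write $\Nb\sim\mathcal{N}(\mathbf{0},\Ib_p)$ as $\Nb=R\,\Ub$, with $R^2\sim\chi^2_p$ independent of $\Ub$. The variable $R^2q_\Ab(\Ub)=p\,\Nb'\Ab^\circ\Nb$ is distributed as $p\sum_j\lambda_j(\Ab^\circ)N_j^2$, so it has mean $0$ and variance $2p^2\|\Ab^\circ\|^2$. Since $\E[R^4]=p(p+2)$, we get $\E[q_\Ab]=0$ and $\E[q_\Ab^2]=\gamma\|\Ab^\circ\|^2$. Polarization gives the claim.

(ii) By \eqref{f}, the numerator in \eqref{g} is $1+(q_{\Bb_n}+\tr\Bb_n+o(1))/\sqrt{n}$, uniformly on the sphere. By (i), the denominator is therefore $1+(\tr\Bb_n+o(1))/\sqrt{n}$. Their ratio is $1+(q_{\Bb_n}+o(1))/\sqrt{n}$, again uniformly. Finally, $\E[h_n]=0$ because $\E[g_n]=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:matrix}]
Fix a symmetric $\Ab$. The functions $q_\Ab$ and $h_n$ are uniformly bounded and have mean zero, and $h_n\to q_\Bb$ uniformly. By \eqref{sum} and independence, the expectation of $\exp(\im\tr[\Ab\Zb_n])$ under $\Pb\n_{\Bb_n,f}$ is
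\begin{align*}
\Big(\E\big[g_n\,e^{\im q_\Ab/\sqrt{n}}\big]\Big)^n
&=\bigg(\E\Big[\Big(1+\frac{h_n}{\sqrt{n}}\Big)\Big(1+\frac{\im q_\Ab}{\sqrt{n}}-\frac{q_\Ab^2}{2n}\Big)\Big]+O(n^{-3/2})\bigg)^n\\
&=\bigg(1+\frac{\im\,\E[q_\Ab q_\Bb]-\frac12\E[q_\Ab^2]+o(1)}{n}\bigg)^n
\ \to\ \exp\Big(\im\gamma\tr[\Ab\Bb^\circ]-\frac{\gamma}{2}\|\Ab^\circ\|^2\Big).
\end{align*}
The last step uses Lemma~\ref{lem}(i) and $\tr[\Ab^\circ\Bb^\circ]=\tr[\Ab\Bb^\circ]$. By \eqref{Z}, the limit is the characteristic function of $\Zb+\gamma\Bb^\circ$ at $\Ab$. L\'evy's continuity theorem, in the Euclidean space of symmetric matrices, ends the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Part (i) is the case $\tau_n\equiv0$ of part (ii). Rotating the sample does not change the $\hat\lambda_{nj}$, so we may take for $\thetab$ the first canonical basis vector if $\tau\geq0$ and the last one if $\tau<0$. Then $\gamma(\tau\thetab\thetab')^\circ=\frac{2\tau}{p+2}\Wb_\tau$, and Theorem~\ref{th:matrix} gives $\Zb_n\tod\Zb+\frac{2\tau}{p+2}\Wb_\tau$. Now
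\[
\sqrt{n}(p\hat\lambda_{nj}-1)=\lambda_j(\Zb_n),\qquad j=1,\dots,p,
\]
and the ordered eigenvalues of a symmetric matrix are continuous functions of its entries. The continuous mapping theorem gives the result.
\end{proof}

\section{Proofs of Corollary~\ref{cor} and Theorem~\ref{th:LAN}}
\label{app:rest}

The proof of Corollary~\ref{cor}(ii) uses the following classical fact \citep[Theorem~13.3.1]{And}. Suppose that a random symmetric matrix has a Lebesgue density whose value at $\Ab$ is $\psi(\lambda_1(\Ab),\dots,\lambda_p(\Ab))$. Then its ordered eigenvalues have density proportional to $\psi(\mu_1,\dots,\mu_p)\prod_{j<k}(\mu_j-\mu_k)$ on $\{\mu_1>\dots>\mu_p\}$.

\begin{proof}[Proof of Corollary~\ref{cor}]
Let $\ell_j:=\lambda_j(\Zb)$. By Theorem~\ref{th:main}(i), the three statistics converge in law to $\ell_1$, $-\ell_p$ and $\max(\ell_1,-\ell_p)$. Since $-\Zb$ has the law of $\Zb$, the first two limits have the same law.

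(i) Here $\gamma=1$, $d_2=2$ and $\ell_2=-\ell_1$. The three limits thus equal $\ell_1\geq0$, and $2\ell_1^2=\|\Zb\|^2\sim\chi^2_2$. Hence $\Pb[\ell_1>\ell]=e^{-\ell^2}$.

(ii) Here $\gamma=6/5$. Take $\xi\sim\mathcal{N}(0,\gamma/3)$ independent of $\Zb$, and put $\Gb:=\Zb+\xi\Ib_3$. Then $\Gb/\sqrt\gamma$ is standard Gaussian in the space of all symmetric matrices. The eigenvalues $\mu_j=\ell_j+\xi$ of $\Gb$ therefore have density proportional to $\exp(-\frac{5}{12}\sum_j\mu_j^2)\prod_{j<k}(\mu_j-\mu_k)$. Make the linear change of variables to $(\xi,x,y)$, where $x:=\ell_1$ and $y:=\ell_2-\ell_3$. Since $\ell_2=(y-x)/2$ and $\ell_3=-(x+y)/2$, the ordering constraint becomes $0<y<3x$, and
\[
\sum_j\mu_j^2=3\xi^2+\frac{3x^2+y^2}{2},\qquad
\prod_{j<k}(\mu_j-\mu_k)=\frac{y(9x^2-y^2)}{4}.
\]
The variable $\xi$ factors out. Setting $s:=\sqrt5\,x/2$, $t:=5y^2/24$ and $\varphi:=\Phi'$, we find that $(s,t)$ has density
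\[
C\varphi(s)\big(\tfrac32s^2-t\big)e^{-t},\qquad s>0,\quad 0<t<\tfrac32s^2,
\]
for some constant $C$. We integrate out $t$ by means of
\begin{equation}\label{int}
\int_0^b(a-t)e^{-t}\,dt=(a-1)-(a-1-b)e^{-b},\qquad a=\tfrac32s^2,
\end{equation}
and we use $\varphi''(s)=(s^2-1)\varphi(s)$ and $\Phi''(0)=0$.

With $b=a$, formula \eqref{int} shows that $\sqrt5\,\ell_1/2$ has density
\[
\tfrac{C}{2}\big\{2\varphi(2s)+\varphi(s)+3\varphi''(s)\big\},\qquad s>0.
\]
Its integral from $0$ to $s$ is $C/2$ times \eqref{cdfa}. Letting $s\to\infty$ gives $C=2$, which proves \eqref{cdfa}.

Next, $\ell_1>-\ell_3$ if and only if $y<x$, that is, $t<s^2/6$. Ties have probability zero, so the symmetry of $\Zb$ gives $\Pb[\max(\ell_1,-\ell_3)\leq\ell]=2\,\Pb[\ell_1\leq\ell,\ t<s^2/6]$. With $b=s^2/6$, formula \eqref{int} then shows that $\sqrt5\max(\ell_1,-\ell_3)/2$ has density
\[
2\varphi(s)+6\varphi''(s)-4\varphi''(2s/\sqrt3),\qquad s>0.
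\]
Its integral from $0$ to $s$ is \eqref{cdfb}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:LAN}]
By Lemma~\ref{lem}(ii), there is a constant $M$ such that $|h_n|\leq M$ and $g_n\geq1/2$ for large $n$. Let $L_n:=\prod_{k}g_n(\Xb_{nk})$ be the likelihood ratio, and write $\E_0$ for expectation under $\Pb_0\n$.

(i) From $\E[h_n]=0$ and $1/g_n=1-h_n/\sqrt{n}+h_n^2/(ng_n)$, we get
\[
\E_0[L_n^2]=\Big(1+\frac{\E[h_n^2]}{n}\Big)^n\leq e^{M^2},\qquad
\E_0[L_n^{-1}]=\Big(1+\frac{\E[h_n^2/g_n]}{n}\Big)^n\leq e^{2M^2}.
\]
For any event $D$, the Cauchy--Schwarz inequality now gives
\[
\big(\Pb\n_{\Bb_n,f}[D]\big)^2\leq e^{M^2}\,\Pb_0\n[D]
\qquad\text{and}\qquad
\big(\Pb_0\n[D]\big)^2\leq e^{2M^2}\,\Pb\n_{\Bb_n,f}[D].
\]

(ii) The convergence of $\Zb_n$ is Theorem~\ref{th:matrix} with $\Bb_n=\mathbf{0}$. Expanding the logarithm gives
\[
\log L_n=\frac{1}{\sqrt{n}}\sum_{k=1}^nh_n(\Xb_{nk})-\frac{1}{2n}\sum_{k=1}^nh_n^2(\Xb_{nk})+O(n^{-1/2}).
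\]
By \eqref{sum}, the first term differs from $\tr[\Bb_n\Zb_n]$ by a centered variable with variance $\E[(h_n-q_{\Bb_n})^2]\to0$. By Lemma~\ref{lem}, the average $n^{-1}\sum_kh_n^2(\Xb_{nk})$ has mean $\gamma\|\Bb_n^\circ\|^2+o(1)$, and its variance is at most $M^4/n$. Chebyshev's inequality gives \eqref{LAN}.

(iii) Since $\tr\Sb_n=1$, we have $Q\n=\|\Zb_n\|^2/\gamma$. By Theorem~\ref{th:matrix}, this converges in law to $\|\Zb/\sqrt\gamma+\sqrt\gamma\,\Bb^\circ\|^2$, which is $\chi^2_{d_p}(\gamma\|\Bb^\circ\|^2)$.
\end{proof}

\end{document}
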